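\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\bw}{\overline{w}}
\newcommand{\oD}{\mathring{D}^2}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title[Homotopy invariance of width]{Homotopy Invariance of Width and Schubert's Inequality for High Dimensional Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq3$ we show that the Freedman--Hillman width of a smooth knot $S^n\subset\R^{n+2}$ depends only on the knot group $G$, a meridian, and a class in $\pi_{n+2}(BG\cup D^2)$. The width vanishes exactly when this class does, and in general it is given by a minimax formula for the class, up to an additive constant $C_n$. It follows that a satellite $K'$ of degree $d$ satisfies $w(K')\geq d(w(K)-C_n)$, and that the width of a connected sum is the larger of the two widths.
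\end{abstract}

\maketitle

\section{Introduction and statements of Theorems}

\begin{defin}
Write $\R^{n+2}=\R^n\times\R^2$ and let $\pi$ be the projection to $\R^n$. The planes $\pi^{-1}(p)$ are \emph{vertical}, and $A_p\subset\R^2$ denotes the slice of a set $A$ over $p$. A \emph{link} is a closed oriented smooth $n$-manifold $L\subset\R^{n+2}$, and a \emph{knot} is a link diffeomorphic to $S^n$. Put
\[
m(L)=\sup\{\,|L_p| : p \text{ is a regular value of }\pi|L\,\}.
\]
The \emph{width} $w(K)$ of a knot is the minimum of $m$ over its isotopy class.
\end{defin}

This is the invariant of Freedman and Hillman \cite{FH}, who move the projection instead of the knot. As in \cite{FH}, $\pi|K$ need not be generic. Regular points of $\pi|L$ persist in nearby planes, so $m(L)$ is also the largest number of regular points in one vertical plane.

For a nontrivial classical knot, $w$ is Ozawa's trunk \cite{Oz}. If $K'$ is a satellite of $K$ of homological degree $d$, then
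\[
w(K')\geq d\,w(K)
\]
by \cite{KWL}. This is the analog of Schubert's inequality for bridge number \cite{Sch}. Also $w(K\#J)=\max(w(K),w(J))$ by \cite{DZ}.

For $n>1$ Freedman and Hillman proved the weaker inequality $w(K')\geq d\,w_H(K)$. The \emph{homological width} $w_H(K)\leq w(K)$ is defined like $w$, but it counts those components of a regular slice $N_p$ of a tubular neighborhood $N$ which are nonzero in $H_2(N,\de N)$. They also proved that $w_H(K)>0$ if $K$ is \emph{cohomologically rich}, meaning that some cover of the complement has a nonzero cup product of $n+1$ classes of degree one. Other knots they call \emph{poor}. Takeda \cite{Ta} had earlier computed a version of width, using generic projections, for certain 2-knots.

These results leave open what width measures, when it vanishes, and whether a satellite inherits the width of its companion. We answer these questions for $n\geq3$ by proving upper bounds that match the lower ones.

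\begin{defin}
Let $n\geq2$, let $G=G(K)$ be the knot group, and let $\mu\in G$ be a meridian. Choose a classifying space $BG$ containing a circle that represents $\mu$, and put
\[
Y=Y(G,\mu)=BG\cup_\mu D^2 .
\]
Write $o$ for the center of $D^2$. Map a tubular neighborhood $S^n\times D^2$ of $K$ to $D^2$ by projection, and extend over the exterior by a classifying map to $BG$ which is constant outside a compact set. The resulting map $\psi_K:\R^{n+2}\to Y$ represents the \emph{class of $K$}, written $[K]\in\pi_{n+2}(Y)$.
\end{defin}

A homomorphism $h$ of knot groups taking the chosen meridian to the chosen meridian induces a map of the spaces $Y$ which is the identity on $D^2$. We write $h_*$ for its effect on homotopy.

\begin{note}\label{noteY}
The space $Y$ is simply connected and $H_i(Y)=H_i(G)$ for $i\geq2$. In particular $Y$ is contractible if $G=\Z$. The Hurewicz image of $[K]$ in $H_{n+2}(G)$ is the fundamental class of the closed manifold obtained by surgery on $K$. The construction of $[K]$ is Orr's \cite{Orr}, with the knot group in place of a nilpotent quotient; compare also the rack space invariants of \cite{FRS}.
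\end{note}

\begin{defin}
Let $\psi:\R^{n+2}\to Y$ send the complement of a compact set to a base point in $BG$, and let $U=\psi^{-1}(\oD)$. Each component of a slice $U_p$ maps properly to the open disk $\oD$, so it has a degree. Put
\[
\bw(\psi)=\sup_{p\in\R^n}\ \sum_{C\in\pi_0(U_p)}|\deg(\psi|C)| .
\]
The \emph{homotopical width} $\bw(K)$ is the minimum of $\bw(\psi)$ over all $\psi$ representing $[K]$.
\end{defin}

Thus $\bw$ is a minimax over $n$-parameter families of 2-spheres in $Y$. Its definition involves no embeddings.

\begin{thm}\label{tinv}
Let $n\geq3$, let $K,J_1,\dots,J_r$ be $n$-knots, and let $h_i:G(J_i)\to G(K)$ be homomorphisms preserving meridians. If $[K]$ lies in the subgroup generated by the classes $h_{i*}[J_i]$, then
\[
w(K)\leq\max_i w(J_i),
\]
where the maximum is $0$ if $r=0$. In particular $w(K)$ depends only on $(G,\mu,[K])$.
\end{thm}

For example, a map of exteriors which is the identity on the boundary $S^n\times S^1$ cannot increase width.

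\begin{thm}\label{tzero}
For $n\geq3$ the conditions $w(K)=0$, $w_H(K)=0$ and $[K]=0$ are equivalent.
\end{thm}

\begin{thm}\label{tminimax}
For each $n\geq3$ there is a constant $C_n$ such that every $n$-knot satisfies
\[
\bw(K)\leq w(K)\leq\bw(K)+C_n .
\]
Moreover $K$ can be placed so that every vertical plane, regular or not, meets it in at most $\bw(K)+C_n$ points.
\end{thm}

So restricting to projections with finite fibers changes width by at most $C_n$.

To state the result on satellites we fix a model of the cables used in \cite{FH}. Regard $S^n$ as the unit sphere in $\C\times\R^{n-1}$. The \emph{cable} $K_d$ is the satellite of $K$ with pattern
\[
(z,x)\longmapsto\big((z^d,x)/|(z^d,x)|,\ z/2\big)\in S^n\times D^2 .
\]
It has degree $d$, and $K_1$ is isotopic to $K$.

\begin{thm}\label{tsat}
Let $n\geq3$ and let $K'$ be a satellite of $K$ of degree $d\geq1$. Then
\[
w(K')\ \geq\ w(K_d)\ \geq\ d\,\bw(K)\ \geq\ d\,(w(K)-C_n).
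\]
Moreover $\bw(K_d)=d\,\bw(K)$. Hence $w(K_d)\leq d\,w(K)+C_n$, and $\bw(K)=\lim_{d\to\infty}w(K_d)/d$.
\end{thm}

\begin{thm}\label{tsum}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] $w(K\#J)=\max(w(K),w(J))$.
\item[(b)] If $H_i(G(K))=0$ for $2\leq i\leq n+2$, then $w(K)=0$.
\item[(c)] If $H_i(G)$ is finitely generated for $i\leq n+2$, then the $n$-knots with group $G$ and meridian $\mu$ have bounded width.
\end{enumerate}
\end{thm}

The upper bounds come from building $K$ out of a link of small width by attaching handles of index at most $n-1$. The idea that such handles add only a bounded amount to the multiplicity of a map goes back to Gromov, who mapped every closed $n$-manifold to $\R^n$ with multiplicity at most $4n$ \cite{Gr}. In \S2 we make the handles vertical, so that they add nothing. Theorem \ref{tzero} is proved in \S3 and Theorem \ref{tminimax} in \S4. In \S5 we construct knots with $[K]\neq0$ in every dimension $n\geq3$, and poor knots of arbitrarily large width.

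We first prove the lower bound, following the proof of \cite[Theorem 2]{FH}. We then deduce Theorems \ref{tsat} and \ref{tsum} from Theorems \ref{tinv} and \ref{tminimax}.

\begin{lemma}\label{llower}
If $K'$ is a satellite of $K$ of degree $d\geq1$, then $w(K')\geq d\,\bw(K)$. In particular $w(K)\geq\bw(K)$.
\end{lemma}

\begin{proof}
Place $K'$ so that $m(K')=w(K')$, carrying along an open tubular neighborhood $U$ of $K$ which contains it. Choose $\psi=\psi_K$ with $\psi^{-1}(\oD)=U$. Let $A\subset U$ be a compact set in which $K'$ is homologous to $dK$. Given any $p$, choose a compact surface $\Omega\subset U_p$ containing $A_p$ in its interior. Move $\Omega$ horizontally to lie over a nearby regular value of $\pi|K'$. Its boundary stays off $A$, so each component $\Omega_j$ then meets $K'$ in at least $d\,|\deg(\psi|\Omega_j)|$ points. The degree of a component of $U_p$ is the sum of the degrees of the $\Omega_j$ inside it. Hence $d\,\bw(\psi)\leq m(K')$.
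\end{proof}

\begin{proof}[Proof of Theorem \ref{tsat}]
Let $N=S^n\times D^2$ be the neighborhood of $K$ containing $K'$, and let $\nu$ be a meridian of $K'$. Then $H_1(N\setminus K')$ is infinite cyclic, generated by $\nu$, and $\mu=d\nu$. For the cable, $\pi_1(N\setminus K_d)$ is itself cyclic. Indeed, off the codimension two set $\{z=0\}\times D^2$ the pattern is a closed $(d,1)$-torus braid times an open disk, and the longitude of its solid torus dies in $\de N$. So the group is a quotient of the group of the unknot. Therefore
\[
G(K_d)=G*_{\mu=\nu^d}\langle\nu\rangle,
\]
and abelianizing the pattern group gives a homomorphism $h:G(K')\to G(K_d)$.

Let $\iota:Y(G,\mu)\to Y(G(K_d),\nu)$ be induced by the inclusion of groups on $BG$ and by $z\mapsto z^d$ on $D^2$. The maps $h\psi_{K'}$ and $\iota\psi_K$ can be chosen to agree outside $N$ and to send $N$ into $D^2$. They are then homotopic, so $h_*[K']=\iota_*[K]$. Taking $K'=K_d$ shows that this class is $[K_d]$. Now Theorem \ref{tinv}, Lemma \ref{llower} and Theorem \ref{tminimax} give the three displayed inequalities.

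Composition with $\iota$ multiplies all degrees by $d$, so $\bw(K_d)\leq d\,\bw(K)$. Conversely, $(K_d)_e$ is a satellite of $K$ of degree $de$, so
\[
de\,\bw(K)\leq w((K_d)_e)\leq e\,\bw(K_d)+C_n .
\]
Divide by $e$ and let $e\to\infty$. The last two assertions follow from Theorem \ref{tminimax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsum}]
The group of $K\#J$ is $G(K)*_\Z G(J)$. The map $\psi_{K\#J}$ can be chosen to send the decomposing sphere into the contractible set $D^2$, so $[K\#J]$ is the sum of the images of $[K]$ and $[J]$. Abelianizing $G(J)$ gives a retraction onto $G(K)$. It sends $[K\#J]$ to $[K]$, because $Y(\Z,\mu)$ is contractible. The same holds with $K$ and $J$ exchanged, so Theorem \ref{tinv} gives both inequalities in (a).

In (b), $\pi_{n+2}(Y)=0$ by Note \ref{noteY} and the Hurewicz theorem. In (c), $\pi_{n+2}(Y)$ is finitely generated by Serre's theorem. The subgroup generated by the classes of knots is therefore generated by finitely many of them. In both cases Theorem \ref{tinv} applies.
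\end{proof}

\section{Proof of Theorem 1}

A \emph{handle of index $j$} on a link $L$ is an embedded $H=D^j\times D^{n+1-j}\subset\R^{n+2}$ with $H\cap L=S^{j-1}\times D^{n+1-j}$, compatible with the orientation of $L$. \emph{Surgery} along $H$ replaces $H\cap L$ by $D^j\times S^{n-j}$. A \emph{round} is a finite set of surgeries along disjoint handles of the same index.

\begin{lemma}\label{lsurg}
Let $n\geq3$. Suppose $\psi$ represents $[K]$ and is transverse to $o$, and let $L=\psi^{-1}(o)$. Then, up to isotopy, $K$ is obtained from $L$ by $n+2$ rounds of surgeries of index at most $n-1$.
\end{lemma}

\begin{proof}
Let $\Psi:\R^{n+2}\times I\to Y$ be a compactly supported homotopy from $\psi_K$ to $\psi$, transverse to $o$. Then $W=\Psi^{-1}(o)$ is a framed cobordism from $K$ to $L$. Since the codimension is two, we may isotope $W$ so that the height is a Morse function with critical points ordered by index, those of equal index lying at one level \cite[Theorem 4.7]{BP}.

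Starting from $K$, the 0-handles produce $L_0=K\sqcup O_1\sqcup\dots\sqcup O_r$, where the spheres $O_i$ bound disjoint balls $B_i$ missing $K$. The 1-handles, with cores $a_1,\dots,a_s$, then produce a link $L_1$. Read backwards, the remaining handles have index $0,\dots,n-1$. So $L_1$ is obtained from $L$ by $n$ rounds of the required kind. We pass from $L_1$ to $K$ with one round of index 1 and one of index 2.

The framing gives a parallel copy of $W$ which $\Psi$ maps to a single point of $Y\setminus o\simeq BG$. An arc with ends on $L_0$ and interior off $L_0$ therefore has a label $\Psi(a)\in G$, defined up to multiplication on either side by powers of $\mu$. Call the arc \emph{balanced} if its label lies in $\langle\mu\rangle$. Each core $a_k$ is balanced, since it is homotopic, in the complement of $W$, into the boundary of a tubular neighborhood of $W$.

The map $\Psi$ induces the identity on $G=\pi_1(\R^{n+2}\setminus(K\cup\bigcup B_i))$. So we can choose disjoint balanced arcs $g_i$ from $K$ to $O_i$ which miss the interiors of the balls and the given 1-handles. Surgery on $L_0$ along the $g_i$ gives a knot $K^*$ isotopic to $K$. Surgery on $L_1$ along the $g_i$ gives a link $L_2$, which is also the result of surgery on $K^*$ along the $a_k$.

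We claim that the $a_k$ are trivial arcs on $K^*$. Let $x_i$ be the meridian of $O_i$, based along $g_i$. The complement of $L_0$ has group $G*\langle x_1,\dots,x_r\rangle$, and removing the thickened arcs $g_i$ does not change this group. Inclusion into the complement of $K^*$ induces the identity on $G$ and sends each $x_i$ to $\mu$. So does $\Psi$, since $g_i$ is balanced. Thus the two homomorphisms coincide. Close up $a_k$ by paths parallel to $K^*$, running along the $g_i$ where necessary. All the arcs involved are balanced, so the resulting loop is a power of $\mu$ in $G(K^*)$. Hence $a_k$ is homotopic to a short standard arc, with its ends sliding on $K^*$.

By general position these homotopies can be replaced by an isotopy of the whole system of arcs. An oriented 1-handle is determined by its core, because its unit normal field is a path in $S^n$ with prescribed ends. (For $n=2$ this is Boyle's classification of 1-handles \cite{Bo}.) So $L_2$ is $K^*$ with $s$ standard arches attached. Filling in the arches is a round of index $2$ which returns $K^*$, and $2\leq n-1$.
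\end{proof}

Let $e_1,e_2$ be the coordinate fields of $\R^2$. A hypersurface $V\subset\R^{n+2}$ is \emph{vertical} if $e_1$ and $e_2$ are everywhere tangent to it. Then $\pi|V$ has rank $n-1$, so the part of a link lying in $V$ contains no regular points.

We use the multi-compression theorem of Rourke and Sanderson \cite[\S4]{RS}, in the following form.

\begin{quote}
Let $\Sigma\subset Q\times\R^2$ be a compact submanifold with $\dim\Sigma<\dim Q$. Let $f_1,f_2$ be vector fields along $\Sigma$, independent of each other and of $T\Sigma$. Then an arbitrarily $C^0$-small isotopy of $\Sigma$ and the fields makes $f_i=e_i$. It can be taken fixed near any compact set near which $f_i=e_i$ already.
\end{quote}

A vertical hypersurface $V$ is locally of the form $Q\times\R^2$ with $\dim Q=n-1$. Applying the relative statement to the handles of a fine handle decomposition of $\Sigma$, one at a time, gives the same conclusion inside $V$ whenever $\dim\Sigma\leq n-2$.

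\begin{defin}
Let $\Delta\subset L$ be a finite disjoint union of closed $n$-disks. The pair $(L,\Delta)$ is \emph{prepared} if a neighborhood $R$ of $L\setminus\operatorname{int}\Delta$ in $L$ lies in a vertical hypersurface $V$, with a chosen positive side in $V$, and every loop in $R$, pushed to the positive side, has linking number zero with $L$.
\end{defin}

For a prepared pair, all regular points of $\pi|L$ lie in $\Delta$. So $m(L)$ is determined by $\Delta$.

\begin{lemma}\label{lvert}
Let $(L,\Delta)$ be prepared, and let $L'$ be obtained from $L$ by a surgery of index $j\leq n-1$. Then $L'$ is isotopic to a link $L''$ such that $(L'',\Delta)$ is prepared.
\end{lemma}

\begin{proof}
If $j=0$, add a small distant sphere lying in a vertical hyperplane. So let $j\geq1$. Let $H$ be the handle, $D$ its core, and $S=\de D$. We move $H$ by ambient isotopies which preserve $L$ as a set, and we make $H$ thinner whenever convenient.

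\emph{Attaching $H$ along $V$.} By general position $S$ misses the centers of the disks of $\Delta$, so we can push it into $L\setminus\Delta$. The direction in which $H$ leaves $L$ differs from the positive direction in $V$ by an angle function $S\to S^1$. This function is null homotopic if $j\neq2$. If $j=2$, its degree is the difference of the linking numbers with $L$ of two push-offs of $S$. The push-off into $V$ has linking number zero by hypothesis. So does the push-off into $H$, since it bounds a disk in $D$ missing $L$. In all cases, then, we can rotate $H$ about $L$ so that a collar of its attaching region lies in the positive side of $V$.

If $j=1$ and both feet of $H$ lie on one component, the surgery creates a new loop. Turning one foot once around $L$ changes by $\pm1$ the linking number of $L$ with the positive push-off of this loop. We arrange that this number is zero.

\emph{Making $H$ vertical.} The second factor of $H$ has dimension $n+1-j\geq2$. Two of its coordinate directions give fields $f_1,f_2$ along $D$, tangent to $H$ and independent of $TD$. Let $S'\subset D$ be a sphere parallel to $S$ within the collar, and let $D'\subset D$ be the disk it bounds.

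Since $\dim S'\leq n-2$, compression inside $V$ makes $f_i=e_i$ along $S'$. We extend this to an ambient isotopy, supported near $S'$ and preserving $V$, and carry $H$ along. Now $e_1,e_2$ are tangent to $H$ and independent of $TD$ near $S'$, so we may take $f_i=e_i$ near $S'$. Since $\dim D'\leq n-1$, compression in $\R^n\times\R^2$, relative to a neighborhood of $\de D'$, makes $f_i=e_i$ along all of $D'$. Again we carry $H$ along. Both isotopies are small enough to miss $L$.

Choose an $(n-1)$-dimensional thickening $\Lambda$ of $D'$ in $H$, transverse in $H$ to $\langle e_1,e_2\rangle$. The small vertical translates of $\Lambda$ fill out a vertical hypersurface $V'$. It has the same tangent spaces as $H$ along $D'$, and it coincides with $V$ near $\de D'$. By uniqueness of tubular neighborhoods we may move $H$ into $V\cup V'$. Shrink $V$ to a thin neighborhood of $R$ and of the collar between $S$ and $S'$. Then $V\cup V'$ is a vertical hypersurface containing $R\cup H$. We do the surgery and round the corners inside it, and call the result $L''$. Its positive side is the side facing away from $H$.

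\emph{Linking numbers.} As cycles, $L''-L=\pm\de H$, and positive push-offs miss $H$. So their linking numbers with $L''$ and with $L$ agree. For $j\geq2$ every loop can be moved off the belt sphere and into $R\setminus H$, where this number is zero. For $j=1$ the only further loop was dealt with above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tinv}]
Place each $J_i$ so that $m(J_i)=w(J_i)$. We first arrange, without increasing $m$, that a small open ball in $J_i$ lies in a vertical hypersurface. Choose a point where the rank of $\pi|J_i$ is maximal, hence locally constant. If this rank is less than $n$, the local image lies in a smooth hypersurface of $\R^n$, and there is nothing to do. Otherwise an isotopy preserving each vertical plane makes a piece of $J_i$ a horizontal disk $B\times\{0\}$. Raise the middle of this disk to form a plateau whose wall contains a cylinder $S^{n-1}\times(\text{vertical interval})$. The regular points of the new disk still project injectively into $B$, so $m$ does not increase, and the cylinder lies in $S^{n-1}\times\R^2$. In either case $J_i$ is now prepared, with $\Delta$ the complement of a smaller ball.

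Write $[K]$ as a sum of terms $\pm h_{i*}[J_i]$. Represent each term by $h_i\psi_{J_i}$, composed with the reflection of one vertical coordinate if the sign is negative. Translate these maps horizontally so that their supports have disjoint projections. Together they give a map $\psi$ representing $[K]$. The link $L=\psi^{-1}(o)$ is prepared and has $m(L)\leq\max w(J_i)$. By Lemmas \ref{lsurg} and \ref{lvert}, $K$ has a prepared position with the same disks $\Delta$. In that position $m(K)=m(L)$.
\end{proof}

\section{Proof of Theorem 2}

The next lemma holds for all $n\geq2$. It extends the tree argument of \cite[Lemma 1]{FH} from loops in one slice to the whole map.

\begin{lemma}\label{lnull}
If $\bw(\psi)=0$, then $\psi$ represents zero in $\pi_{n+2}(Y)$.
\end{lemma}

\begin{proof}
Let $U=\psi^{-1}(\oD)$, and call the points of $\psi^{-1}(o)$ zeros. Choose a cube $E=Q\times Q'\subset\R^n\times\R^2$ containing the support of $\psi$ in its interior. For each $p\in Q$ choose a compact surface $\Omega\subset U_p$ which contains the zeros over $p$ in its interior and has at most one component in each component of $U_p$. Every component of $\Omega$ has degree zero. For a small closed ball $B$ about $p$, the set $B\times\Omega$ lies in $U$, and the interior of $\Omega$ contains the zeros over every point of $B$. Take finitely many such products $B_i\times\Omega_i$ with the $B_i$ covering $Q$.

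Subdivide $E$ into small closed cubes. Let $N$ be the union of those that meet some $B_i\times\Omega_i$, let $X$ be the union of the others, and put $Z=X\cap N$. If the cubes are small enough, then $\de E\subset X$ and $\psi$ restricts to maps
\[
X\to Y\setminus o,\qquad N\to\oD,\qquad Z\to\oD\setminus o .
\]
All three targets are aspherical.

Each of these maps kills every loop lying in a vertical plane. For $N$ this is clear. If $p\in B_i$, then by Hopf's theorem $\psi$ can be changed on $\{p\}\times\Omega_i$, relative to the boundary, so that the whole plane maps into $Y\setminus o$. Since $X_p$ misses $\Omega_i$, loops in $X_p$ die in $Y\setminus o$. Loops in $Z_p$ then die in $\oD\setminus o$, because $\mu$ has infinite order.

For $A=X,N,Z$, let $\bar A$ be obtained by collapsing each component of each slice $A_p$ to a point, and let $\hat A$ be the mapping cylinder of $A\to\bar A$. These spaces are finite complexes, since $A$ is a product over each open cell of $Q$. By van Kampen's theorem, $A\to\hat A$ is a bijection on components and is onto on $\pi_1$, with kernel normally generated by loops in slices. Hence $\psi|A$ extends over $\hat A$, with the same target, and the extension is unique up to homotopy relative to $A$. The same uniqueness holds for extensions over $\hat Z$ with target $Y\setminus o$ or $\oD$. So the three extensions fit together to give a map
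\[
\hat\psi:\hat E=\hat X\cup(\hat Z\times I)\cup\hat N\longrightarrow Y .
\]
It extends $\psi$ on $X\cup(Z\times I)\cup N\simeq E$.

The space $\hat E$ is homotopy equivalent to $\bar X\cup(\bar Z\times I)\cup\bar N$, which maps to $Q$. The fiber over $p$ is the graph whose vertices are the components of $X_p$ and $N_p$ and whose edges are the components of $Z_p$. It is a tree, because the square $Q'=X_p\cup N_p$ is simply connected. A map of finite polyhedra with contractible fibers is a homotopy equivalence, so $\hat E$ is contractible.

Finally, the image of $\de E$ in $\bar X$ is a copy of $Q$, so $\de E$ is null homotopic in $\hat X$. Capping $E$ with this null homotopy gives an $(n+2)$-sphere in $\hat E$. Its image under $\hat\psi$ represents $[\psi]$, since the cap maps into the aspherical space $Y\setminus o$. As $\hat E$ is contractible, $[\psi]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tzero}]
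If $[K]=0$ then $w(K)=0$ by Theorem \ref{tinv}. If $w(K)=0$ then $w_H(K)=0$, since $w_H\leq w$ \cite[Note 1]{FH}.

Suppose $w_H(K)=0$. Then $K$ has a position with a closed tubular neighborhood $N$ such that, for a dense set of $p'$, every component of $N_{p'}$ has degree zero. Let $U$ be a slightly larger open tubular neighborhood, and choose $\psi_K$ with $\psi_K^{-1}(\oD)=U$. For any $p$, choose a compact surface $\Omega\subset U_p$ containing $N_p$ in its interior. It also contains $N_{p'}$ in its interior for all nearby $p'$, so every component of $\Omega$ has degree zero. Thus $\bw(\psi_K)=0$, and $[K]=0$ by Lemma \ref{lnull}.
\end{proof}

\section{Proof of Theorem 3}

We count points with multiplicity, so that our bounds survive perturbation. If $f$ is a smooth map between manifolds of equal dimension, $\mult_xf$ is the dimension of the ring of smooth germs at $x$ modulo the ideal generated by the components of $f-f(x)$. It is $1$ at a regular point. We use the following consequence of the preparation theorem. It is \cite[Chapter VII, \S2]{GG}, applied to the map $(x,s)\mapsto(f_s(x),s)$.

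\begin{quote}
($\ast$) If $f_s$ is a smooth family and $\mult_xf_0$ is finite, then $x$ has a neighborhood in which, for all small $s$, the multiplicities of the points in any fiber of $f_s$ sum to at most $\mult_xf_0$.
\end{quote}

In particular the absolute value of the local degree at $x$ is at most $\mult_xf$. For a link $L$, let $t_p(L)$ be the sum of the multiplicities of $\pi|L$ over $p$, and let $t(L)=\sup_pt_p(L)$. Then $|L_p|\leq t(L)$ for every $p$. By ($\ast$) and compactness, $t_p$ is upper semicontinuous in $p$, and a finite $t$ does not increase under small deformations. All general position arguments below can be made within finite dimensional families, for instance with polynomial perturbations of high degree cut off outside a compact set. So ($\ast$) applies to them.

The following is a version of Tougeron's theorem that generic germs are finite \cite{To}.

\begin{lemma}\label{ltoug}
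There is a constant $c=c(n)$ with this property. Let $\rho$ be a nonzero homogeneous polynomial of degree $1$, $2$ or $3$ on $\R^{n+1}$. Then the germs $F:(\R^{n+1},0)\to(\R^n,0)$ with $\mult_0(F,\rho)>c$ have their $c$-jets in an algebraic set of codimension greater than $n$.
\end{lemma}

\begin{proof}
Let $\mathcal O=\R[[x_0,\dots,x_n]]$, with maximal ideal $\mathfrak m$. Let $B_k$ be the algebraic set of $k$-jets $F$ with
\[
\dim\mathcal O/\big((F,\rho)+\mathfrak m^{k+1}\big)>k .
\]
If the $k$-jet of $F$ is not in $B_k$, then Nakayama's lemma gives $\mathfrak m^k\subset(F,\rho)$ and $\mult_0(F,\rho)\leq k$. So for $k'>k$ the set $B_{k'}$ projects into $B_k$.

Choose linear coordinates so that $\rho$ is nonzero on the $x_0$-axis. Put $P=(x_1^{k+1},\dots,x_n^{k+1})$ and $k'=3(k+1)^n$. Then $\dim\mathcal O/(P,\rho)\leq k'$, so $P\notin B_{k'}$. For any polynomial map $F$ of degree at most $k$ it follows that $aF+P\notin B_{k'}$ for small $a\neq0$, that is, $F+a^{-1}P\notin B_{k'}$. Thus $B_{k'}$ meets each fiber of the projection to $k$-jets in a proper algebraic subset, and $\operatorname{codim}B_{k'}>\operatorname{codim}B_k$. Start with $k=1$ and repeat $n+1$ times.
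\end{proof}

Call a link \emph{generic} if each vertical plane contains at most $n$ singular points of $\pi|L$, each of multiplicity at most $c$. Every link becomes generic after a small perturbation. The bound $c$ comes from Lemma \ref{ltoug}, with $\rho=x_0$, and jet transversality. The bound $n$ comes from multijet transversality, since the singular set has dimension at most $n-1$. A generic link has $t(L)<\infty$.

\begin{lemma}\label{lcancel}
There is a constant $C'=C'(n)$ such that every $\psi$ with $\bw(\psi)=k$ is homotopic to a map $\psi'$, transverse to $o$, with $t(\psi'^{-1}(o))\leq k+C'$.
\end{lemma}

\begin{proof}
Let $U=\psi^{-1}(\oD)$. Identify $(\oD,o)$ with $(\C,0)$ and write $\Phi:U\to\C$ for the restriction of $\psi$. After an approximation we may assume that $\Phi$ is smooth. We shall change $\Phi$ only on compact subsets of $U$. This preserves the homotopy class of $\psi$ and the degree of each component of each $U_p$.

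Define $t_p(\Phi)$ as the sum of the multiplicities of the zeros of $\Phi(p,\cdot)$, and let $t(\Phi)=\sup_p t_p(\Phi)$. When $0$ is a regular value of $\Phi$, these are the numbers already defined for the link $\Phi^{-1}(0)$, since the local rings are the same. Call $\Phi$ generic if $0$ is a regular value and this link is generic. By ($\ast$) we can always make $\Phi$ generic without increasing $t(\Phi)$. Put
\[
b=(2\cdot3^n+1)n^2,\qquad C'=n^2+2nc+2b .
\]
It suffices to show that if $\Phi$ is generic and $t=t(\Phi)>k+C'$, then $t(\Phi)$ can be lowered.

\emph{Choosing pairs of sheets.} Let $A$ be the compact set of $p$ with $t_p(\Phi)\geq t-n^2$. Over $p\in A$ there are at least $t-n^2-nc$ nondegenerate zeros. In each component of $U_p$, pair positive with negative nondegenerate zeros as far as possible. The degenerate zeros have local degrees of total absolute value at most $nc$, so at most $k+nc$ nondegenerate zeros remain unpaired. Hence there are at least $b$ pairs. Joining them by disjoint arcs and thickening, we obtain $b$ disjoint closed disks $E\subset U_p$. Each contains exactly two zeros, which are interior, nondegenerate, and of opposite signs. The same disks have these properties over a neighborhood of $p$.

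Take a fine cubical grid in $\R^n$. For each grid cube $Q$ let $Q^+$ be the concentric closed cube $3/2$ times as large. If the grid is fine enough, then for each $Q$ meeting $A$ we have $b$ disjoint \emph{boxes} $Q^+\times E\subset U$. The zeros in a box form two \emph{sheets}, each a graph over $Q^+$.

Going through these cubes in turn, choose $n^2$ boxes over each, so that no zero of $\Phi$ lies in two chosen boxes. This is possible for the following reason. The cube $Q^+$ meets at most $3^n$ enlarged cubes, which carry at most $2\cdot3^nn^2$ sheets already chosen. Each such sheet meets at most one of the boxes over $Q$, because the intersection of two enlarged cubes is connected. So at least $n^2$ of the $b$ boxes remain available.

\emph{Cancelling one pair.} Let $\alpha=Q^+\times E$ be a chosen box. Its negative sheet has a thin tubular neighborhood which misses all other chosen boxes. Since $Q^+$ is contractible, we can deform $\Phi$ on $\alpha$ as follows, fixing it near $Q^+\times\de E$. First drag the positive sheet into the thin tube by an isotopy which preserves the vertical planes and fixes the negative sheet. Then, without moving the zeros, make $\Phi$ a nowhere zero multiple of $y_1^2-s+iy_2$ in suitable fiber coordinates on the tube. Finally cancel the two zeros inside the tube by lowering $s$ through $0$.

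Run this deformation for a time $\lambda(p)$, where $\lambda=1$ on $Q$ and $\lambda=0$ near $\de Q^+$. We obtain a map $\Phi^\alpha$, equal to $\Phi$ outside a compact subset of the interior of $\alpha$, with two properties.
\begin{enumerate}
\item[(i)] The zeros of $\Phi^\alpha$ in $\alpha$ have total multiplicity at most $2$ in each plane, and there are none over $Q$.
\item[(ii)] A zero of $\Phi^\alpha$ in $\alpha$ which also lies in another chosen box is the dragged zero. It is nondegenerate and positive.
\end{enumerate}
After perturbing the dragging isotopies, we may assume that the graphs of the dragged zeros are in general position.

\emph{Cancelling all pairs at once.} Put
\[
\Phi'=\Phi\prod_\alpha(\Phi^\alpha/\Phi).
\]
Near a zero of $\Phi$ at most one factor differs from $1$, so $\Phi'$ is smooth. Its zeros are the zeros of $\Phi$ outside the chosen boxes, together with the zeros of each $\Phi^\alpha$ in $\alpha$. Their multiplicities are unchanged, except where $r\geq2$ dragged zeros collide.

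At such a collision $\Phi'(p,\cdot)$ is a unit times a product of $r$ germs $u_iz+v_i\bar z+\cdots$ with $|u_i|>|v_i|$. After complexifying, its ideal is generated by this product and by the conjugate product. Their leading forms have degree $r$ and no common factor, so the multiplicity is $r^2$. Each coincidence of two zeros is a codimension two condition on $p$. Hence the collisions in one plane satisfy $\sum(r_i-1)\leq n/2$, and they add at most $\sum(r_i^2-r_i)\leq n^2$ to the count.

For $p\notin A$ we therefore have $t_p(\Phi')\leq t_p(\Phi)+n^2<t$. A point $p\in A$ lies in some $Q$, over which $n^2$ pairs have disappeared, so $t_p(\Phi')\leq t-2n^2+n^2<t$. Thus $t(\Phi')<t$.
\end{proof}

\begin{lemma}\label{lthin}
Let $L'$ be obtained from $L$ by a round of surgeries of index $j\leq n-1$, and suppose $t(L)<\infty$. Then $L'$ is isotopic to a link with $t\leq t(L)+nc$.
\end{lemma}

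\begin{proof}
Give each handle coordinates $(a,\xi)\in D^j\times D^{n+1-j}$, extended slightly beyond the handle. Put $\rho=(1-|a|^2)|\xi|^2$, and let $D=\{\xi=0,\ |a|\leq1\}$ be the union of the cores. In suitable local coordinates, $\rho$ is a unit times $|\xi|^2$ at each interior point of $D$, and is $x_0|\xi|^2$ at each point of $\de D$.

Perturb $L$ and the handles by a small ambient diffeomorphism, which does not increase $t(L)$. By Lemma \ref{ltoug} we may assume that the map $(\pi,\rho)$ from the handles to $\R^{n+1}$ has multiplicity at most $c$ at every point of $D$. Since $\dim D\leq n-1$, we may also assume that each vertical plane meets $D$ in at most $n$ points.

Let $\chi(\xi)$ be a radial cutoff function equal to $1$ near $0$ and to $0$ for $|\xi|\geq1/2$. Define $L_\epsilon$ to be $L$ outside the handles and $\{\rho=\epsilon\chi\}$ inside them. For small $\epsilon>0$ this link is isotopic to $L'$. As $\epsilon\to0$ it converges to $L\cup D$, and away from $D$ it is a smooth deformation of $L$.

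Fix a vertical plane, and consider nearby planes and small $\epsilon$. By ($\ast$), the points of $L_\epsilon$ near a point $x\in L\setminus D$ of the fixed plane contribute at most $\mult_x(\pi|L)$. Near a point of $D$ the link $L_\epsilon$ is a level set of $\rho$, so $\pi|L_\epsilon$ has the same local rings as $(\pi,\rho)$. By ($\ast$) these points contribute at most $c$. The total is at most $t(L)+nc$. By compactness one small $\epsilon$ works for all planes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tminimax}]
The lower bound is Lemma \ref{llower}. By Lemma \ref{lcancel}, $[K]$ is represented by a map $\psi$, transverse to $o$, whose link $L$ has $t(L)\leq\bw(K)+C'$. By Lemmas \ref{lsurg} and \ref{lthin}, $K$ has a position with
\[
t(K)\leq\bw(K)+C'+(n+2)nc .
\]
Take $C_n=C'+(n+2)nc$.
\end{proof}

\section{Examples}

Theorem \ref{tsum}(b) applies to every knot with group $\Z$, so all simple knots of dimension $n\geq3$ have width zero. It also applies when $G$ is a classical knot group. Thus for $n\geq3$ the spun classical knots, observed in \cite{FH} to be poor, have width zero. On the other hand, if $[K]\neq0$ then $\bw(K)>0$ by Lemma \ref{lnull}, and $w(K_d)\geq d$. So the cables of $K$ either all have width zero or have linearly growing width. The second case occurs in every dimension.

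\begin{lemma}\label{lex}
For every $n\geq3$ there is an $n$-knot with $[K]\neq0$.
\end{lemma}

\begin{proof}
It suffices to find a closed oriented manifold $M^{n+2}$ with the homology of $S^1\times S^{n+1}$, whose group $G$ is normally generated by one element $\mu$, and whose fundamental class is nonzero in $H_{n+2}(G)$. For then, as in \cite{Ke}, surgery on $\mu$ gives a homotopy sphere, which becomes standard after connected sum with its inverse. The belt sphere is a knot with group $G$, and $[K]\neq0$ by Note \ref{noteY}.

Let $r\geq3$ be such that $n+2$ is $2r$ or $2r-1$. Choose a prime $\ell\equiv1\pmod r$ and a unit $u$ of order $r$ modulo $\ell$. Let $G=\Z_\ell\rtimes\Z$, where the generator $\mu$ of $\Z$ acts by $u$. Then $\mu$ normally generates $G$, and it acts on $H_{2i-1}(\Z_\ell)=\Z_\ell$ by $u^i$. The Wang sequence gives
\[
H_1(G)=\Z,\qquad H_i(G)=0\ \ (2\leq i\leq2r-2),\qquad H_{2r-1}(G)\cong H_{2r}(G)\cong\Z_\ell .
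\]

Suppose $n+2=2r$. Let $F=S^{2r-1}/\Z_\ell$ be the lens space with weights $1,u,\dots,u^{r-1}$. A cyclic shift of the coordinates of $\C^r$ induces an orientation preserving diffeomorphism of $F$ which acts on $\pi_1$ by $u$. Its mapping torus $M$ has group $G$ and the required homology. The Wang boundary of $[M]$ is $[F]$, which generates $H_{2r-1}(\Z_\ell)$.

Suppose $n+2=2r-1=2q+1$, so $q\geq2$. The circle $\mu$ is a retract of $BG$, so stably $BG\simeq S^1\vee Y$, and $Y$ is $(n+1)$-connected. Hence a generator of $H_{n+2}(G)$ is represented by a stably framed manifold $M\to BG$. Since $BG$ has finite skeleta, framed surgery below the middle dimension makes this map $q$-connected. Then $\pi_1M=G$ and $H_i(M)=0$ for $2\leq i<q$. Every class in $H_q(M)$ is spherical, by the relative Hurewicz theorem and because $H_q(G)=0$. These properties, and the class of $M$ in $H_{n+2}(G)$, persist under framed surgery on $q$-spheres. The procedure of Kervaire and Milnor \cite[\S\S5--6]{KM} now kills $H_q(M)$ by such surgeries. That procedure uses integral homology and duality, and it needs connectivity only to represent classes in $H_q$ by spheres. By duality the resulting manifold has the homology of $S^1\times S^{n+1}$.
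\end{proof}

\begin{note}
We have not relied on the examples of \cite[\S3]{FH} for $n\geq3$, because we could not verify the inductive step in the arXiv version. The branched cover $F^4$ used there is obtained from a mapping torus by surgery on a circle, and this kills one of the four generators of $H_1(\,\cdot\,;\Z_2)$.
\end{note}

Our last examples show that width sees more than the group and its homology. They use the frame spinning of Roseman \cite{Ros}. Present an $m$-knot $K$, $m\geq2$, as a knotted disk $k$ in the unit ball $B\subset\R^m\times\R^2$, equal to $\R^m$ near $\de B$. For a loop $\theta$ in $SO(m)$, put
\[
K^\theta=\Big(\bigcup_{s\in S^1}\{s\}\times\theta_sk\Big)\cup(D^2\times S^{m-1})\ \subset\ (S^1\times B)\cup(D^2\times\de B)=S^{m+3}.
\]
By van Kampen's theorem this $(m+1)$-knot has the same group as $K$. Choose $\psi_K$ to send the complementary ball into the disk $D^2\subset Y$, and to depend on $\de B$ only on the last two coordinates. Then $\psi_{K^\theta}$ is $(s,x)\mapsto\psi_K(\theta_s^{-1}x)$ on $S^1\times B$, and it sends the rest of the sphere into that disk. Collapsing the disk shows that $[K^\theta]$ is $[K]$ composed with the Pontryagin--Thom class of a circle framed by $\theta$. So
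\[
[K^\theta]=0\ \text{ if $\theta$ is constant},\qquad [K^\theta]=[K]\circ\eta\ \text{ if $\theta$ generates }\pi_1SO(m),
\]
where $\eta$ is the suspended Hopf map. In particular the Artin spin of any knot of dimension at least two has width zero.

Now let $K$ be the Cappell--Shaneson 2-knot \cite{CS} used in \cite{FH}. Surgery on $K$ gives an aspherical $T^3$-bundle $M$ over the circle, so $Y=M\cup D^2$. Collapsing onto the top cell gives a map $Y\to S^4$ which sends $[K]$ to a generator of $\pi_4(S^4)$. Hence $[K]\circ\eta$ and $[K]\circ\eta^2$ are nonzero. The two spins of $K$ are therefore 3-knots with the same group and meridian, one of width zero and one of positive width.

Spinning twice with nontrivial framings gives a 4-knot $J$ with $[J]\neq0$, so $w(J_d)\geq d$. The groups $G*_\Z\Z$ of these cables have cohomological dimension four, so every product of five classes of degree one vanishes in every cover. Thus there are cohomologically poor 4-knots of arbitrarily large width, and the converse of \cite[Theorem 1]{FH} is false.

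\begin{note}
Two questions remain open. Our constant $C_n$ is very large, and we do not know whether $w=\bw$. That equality would give $w(K')\geq d\,w(K)$ with no error term, which Theorem \ref{tsat} proves only for $d=1$. We also do not know whether the upper bounds hold for $n=2$. There the last round of Lemma \ref{lsurg}, which removes trivial 1-handles, has index $n$.
\end{note}

\begin{thebibliography}{KWL}

\bibitem[BP]{BP} M. Borodzik and M. Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. 26 (2016), 57--87.

\bibitem[Bo]{Bo} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988), 475--487.

\bibitem[CS]{CS} S. Cappell and J. Shaneson, \emph{There exist inequivalent knots with the same complement}, Ann. of Math. 103 (1976), 349--353.

\bibitem[DZ]{DZ} D. Davies and A. Zupan, \emph{Natural properties of the trunk of a knot}, J. Knot Theory Ramifications 26 (2017), 1750080.

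\bibitem[FRS]{FRS} R. Fenn, C. Rourke and B. Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007), 701--740.

\bibitem[FH]{FH} M. Freedman and J. Hillman, \emph{Width of codimension two knots}, arXiv:1902.07352.

\bibitem[GG]{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem[Gr]{Gr} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. 20 (2010), 416--526.

\bibitem[KWL]{KWL} N. Kavi, W. Wu and Z. Li, \emph{Trunk of satellite and companion knots}, arXiv:1812.03390.

\bibitem[Ke]{Ke} M. Kervaire, \emph{Les n\oe uds de dimensions sup\'erieures}, Bull. Soc. Math. France 93 (1965), 225--271.

\bibitem[KM]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[Or]{Orr} K. Orr, \emph{Homotopy invariants of links}, Invent. Math. 95 (1989), 379--394.

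\bibitem[Oz]{Oz} M. Ozawa, \emph{Waist and trunk of knots}, Geom. Dedicata 149 (2010), 85--94.

\bibitem[Ro]{Ros} D. Roseman, \emph{Spinning knots about submanifolds; spinning knots about projections of knots}, Topology Appl. 31 (1989), 225--241.

\bibitem[RS]{RS} C. Rourke and B. Sanderson, \emph{The compression theorem I}, Geom. Topol. 5 (2001), 399--429.

\bibitem[Sc]{Sch} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem[Ta]{Ta} Y. Takeda, \emph{Widths of surface knots}, Algebr. Geom. Topol. 6 (2006), 1831--1861.

\bibitem[To]{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
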